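# Optimal Uniform List Size Bounds for Linear Codes: List Decoding and Average Radius List Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias showed that random nonlinear codes of rate $1-h_q(p)-\varepsilon$ have list size $O(1/\varepsilon)$, with a constant independent of the alphabet size $q$ and the radius $p$. Epelbaum, Leonov and Mosheiff showed that this fails for random linear codes, and asked whether list size $O(1/\varepsilon^2)$ always suffices.

We prove that it does, over every finite field and at every radius, even for average radius list decoding. No linear code does better uniformly: for every small $\varepsilon$ there are $q$ and $p$ at which all long linear codes need list size $\Omega(1/\varepsilon^2)$. Thus the optimal uniform list size of linear codes is $\Theta(1/\varepsilon^2)$, and random linear codes attain it. We also prove that random linear codes meet the Elias bound $O(1/\varepsilon)$ at every radius once $q\ge C/\varepsilon^2$, and that this threshold on $q$ is optimal up to the constant.

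## 1 Introduction

In list decoding [Eli57, Woz58], one asks that few codewords be close to any received word. A code $\mathcal C\subseteq\mathbb F_q^n$ is $(p,L)$ *list decodable* if no Hamming ball of radius $pn$ contains $L$ codewords. It is $(p,L)$ *average radius list decodable* if any $L$ distinct codewords have average distance greater than $pn$ from every word. The second property implies the first, and both are preserved when $L$ increases. For $0<p<1-1/q$, the capacity for both notions is $1-h_q(p)$, where
$$h_q(p):=p\log_q(q-1)-p\log_q p-(1-p)\log_q(1-p).$$

Elias [Eli91] proved that a random nonlinear code of rate $1-h_q(p)-\varepsilon$ has list size $O(1/\varepsilon)$, with an absolute constant, and raised the same problem for linear codes. For random linear codes, the argument of Zyablov and Pinsker [ZP81] gives $q^{O(1/\varepsilon)}$, which Guruswami, Håstad and Kopparty [GHK11] improved to $C_{p,q}/\varepsilon$. When $p$ and $q$ are fixed and $\varepsilon\to0$, the list size is now known to be $h_q(p)/\varepsilon+O_{p,q}(1)$ [LW21, GLM+22, YZ26, Sil26]. For $q>2$, these bounds hide a large dependence on $p$ and $q$.

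**The uniform list size.** The following statement would match Elias's theorem in full. We take its name from [ELM26]; see also [GLS26, KM26].

**Conjecture 1.1 (Uniform Elias conjecture).** There is an absolute constant $C$ such that, for all $q$, $p$ and $\varepsilon$, a random linear code of rate $1-h_q(p)-\varepsilon$ is $(p,\lceil C/\varepsilon\rceil)$ list decodable with high probability.

Yuan and Zhu [YZ26] refuted the average radius version. Epelbaum, Leonov and Mosheiff [ELM26] then refuted Conjecture 1.1 itself, by showing that a random linear code may need a gap $\varepsilon=\Omega(1/(\sqrt L\ln L))$ to have list size $L$. They asked whether a gap $O(1/\sqrt L)$ suffices uniformly in $q$ and $p$.

The known uniform upper bounds cover the two extremes of $q$. Kumar and Mon [KM26] obtained list size $O(q/\varepsilon)$ by the polynomial method, and Yuan and Zhu obtained $O(q/(\varepsilon\ln q))$ for average radius list decoding. For $q$ exponential in $\log(1/\varepsilon)/\varepsilon$, list size $O(1/\varepsilon)$ follows from [GG26], which improves on [AGL24]. Taking the better of these bounds at each $q$ gives only a list size exponential in $1/\varepsilon$.

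We answer the question of [ELM26] affirmatively. We also prove a matching lower bound for every linear code, and we determine, up to a constant factor, the field size from which Conjecture 1.1 holds.

### 1.1 Overview of the Proofs and Results

Throughout, $O(\cdot)$ hides only absolute constants, which we have not tried to optimize. "With high probability" means with probability $1-q^{-\Omega_{p,q,\varepsilon}(n)}$ as $n\to\infty$ with $q,p,\varepsilon$ fixed.

#### 1.1.1 Upper bound over all fields

Let $A$ be a bad list. A random coordinate defines a linear functional $g$ on the code, and the codewords of $A$ that agree with the center at this coordinate form a set $S$ on which $g$ is constant. We use only one property of a random linear code: the restriction of $g$ to every subspace of bounded dimension has large entropy. This already forces $A$ to have affine dimension $O(1/\varepsilon)$. The difficulty is to rule out lists with many points in few dimensions.

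We decompose $A$ into *stable* pieces $P$. Each piece maximizes, among the remaining points, the ratio of its size to a slightly superlinear function of its dimension. For such a piece we estimate the exponential moment of the large level sets of a uniformly random functional. The estimate shows that large sets $S\cap P$ cannot supply all the required agreement. The rest must come from sets $S\cap P$ of size at most some $k$, so $S$ meets $P$ often.

The main obstacle in this estimate is the unknown center, which costs one extra point in every count. We recover this loss with a Sylvester–Gallai type lemma valid over every field: in a stable set of dimension $r$, a short random sequence is distinct and dependent with probability of order $1/r^2$ at most, rather than $1/r$.

Finally, each piece lies outside the affine span of the earlier pieces. Hence the small intersections with different pieces impose independent linear conditions, each of which costs entropy. The center can pay for only one field symbol in total, and this bounds the sum of the sizes of the pieces. The argument requires $q\varepsilon$ to exceed a constant times $\ln q$. In the complementary range, the bound of [YZ26] is already $O(1/\varepsilon^2)$.

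**Theorem 1.2.** There is an absolute constant $C$ with the following property. For every prime power $q$, every $0<p<1-1/q$ and every $0<\varepsilon<1-h_q(p)$, a random linear code over $\mathbb F_q$ of rate $1-h_q(p)-\varepsilon$ is $(p,\lceil C/\varepsilon^2\rceil)$ average radius list decodable with high probability.

Passing to an extremal sublist and cutting a list along a chain of subspaces are both familiar from work on large alphabets [AGL24, CZ25]. Those arguments count dimensions, whereas here the entropy of the agreement pattern must be tracked as well.

#### 1.1.2 Upper bound over large fields

The threshold $k$ must exceed the size of the level sets that a random functional has by chance. When $q\ge C/\varepsilon^2$, accidental collisions among $O(1/\varepsilon)$ points are rare, and $k=8$ suffices.

**Theorem 1.3.** There is an absolute constant $C$ with the following property. If $q\ge C/\varepsilon^2$ in the setting of Theorem 1.2, then with high probability the code is $(p,\lceil C/\varepsilon\rceil)$ list decodable and $(p,\lceil C\ln(2/\varepsilon)/\varepsilon\rceil)$ average radius list decodable.

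#### 1.1.3 Lower bound for all linear codes

In their work on linear hashing, Alon et al. [ADM+99] found, for square $q$, a set of $q$ points in $\mathbb F_q^2$ on which every linear functional has a level set of size at least $\sqrt q$. We place this set in a suitable two-dimensional subcode and choose the center coordinate by coordinate. This gives $q$ codewords, each with agreement about $1/\sqrt q$. The capacity at that radius is about $1/(2\sqrt q)$.

**Theorem 1.4.** For every $0<\varepsilon\le1/128$, there are a prime power $q\ge1/(256\varepsilon^2)$ and a radius $0<p<1-1/q$ with $1-h_q(p)\ge2\varepsilon$ such that the following holds. For all large $n$, no linear code in $\mathbb F_q^n$ of rate at least $1-h_q(p)-\varepsilon$ is $(p,q)$ list decodable.

Hence both the list size in Theorem 1.2 and the field size in Theorem 1.3 are optimal up to constants. The parameters $q$ and $p$ in Theorem 1.4 vary with $\varepsilon$. The best list size of arbitrary codes at fixed $q$ and $p$ is a different problem, which remains open.

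**Organization.** Section 2 fixes notation and reduces the upper bounds to a statement about finite point sets. Section 3 proves Theorems 1.2 and 1.3, assuming one lemma on stable sets, which is proved in Section 4. Section 5 proves Theorem 1.4. Appendix A contains the Sylvester–Gallai type lemma.

## 2 Preliminaries

A random linear code of rate $R$ is a uniformly random subspace of $\mathbb F_q^n$ of dimension $\lfloor Rn\rfloor$.

### 2.1 Notation

For a finite nonempty subset $F$ of an $\mathbb F_q$-vector space, $\operatorname{aff}(F)$ is its affine span, $\dim F$ is its affine dimension, and $\operatorname{rk}F:=\dim F+1$. We set $\operatorname{rk}\emptyset:=0$. For point sets, the words *independent* and *basis* are meant in the affine sense. The *direction space* of $F$ is the linear span of $F-F$.

The *fibers* of a linear functional $g$ in a set $P$ are the nonempty sets $\{a\in P:g(a)=y\}$ with $y\in\mathbb F_q$. A uniformly random functional is constant on a given set of dimension $d$ with probability $q^{-d}$.

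### 2.2 Entropy notation

The entropy $H$ is measured in nats, and $h(x):=-x\ln x-(1-x)\ln(1-x)\le x\ln(e/x)$. By subadditivity and concavity, a random subset $E$ of a finite set $T$ satisfies
$$H(E)\le|T|\,h\big(\mathbb E|E|/|T|\big).\tag{1}$$
For a random variable $X$ on a finite set $\Omega$ and a function $\varphi:\Omega\to\mathbb R$, Jensen's inequality gives
$$\mathbb E\,\varphi(X)\le\ln|\Omega|-H(X)+\ln\Big(\frac1{|\Omega|}\sum_{x\in\Omega}e^{\varphi(x)}\Big).\tag{2}$$

### 2.3 Two known results

**Theorem 2.1** ([YZ26, Theorem 1.5]). For $0<p<1-1/q$ and $0<\varepsilon<1-h_q(p)$, a random linear code of rate $1-h_q(p)-\varepsilon$ is $(p,L)$ average radius list decodable with high probability, where
$$L=\Big\lfloor\frac{q-1}{q^{\varepsilon/(h_q(p)+\varepsilon)}-1}\Big\rfloor+1\le\frac q{\varepsilon\ln q}+1 .$$

**Theorem 2.2** (Base packing [Edm65]). A finite point set $P$ contains $m$ disjoint bases if $|P\setminus F|\ge m(\operatorname{rk}P-\operatorname{rk}F)$ for every $F\subseteq P$.

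### 2.4 Configurations

**Definition 2.3.** Let $0<p<1-1/q$ and $\varepsilon>0$. A nonempty subset $A$ of a finite $\mathbb F_q$-vector space $V$ is a *$(p,\varepsilon)$-configuration* if there are a random linear functional $g$ on $V$, a random $y\in\mathbb F_q$ and a random set $S\subseteq A$, jointly distributed, such that

1. $g(a)=y$ for every $a\in S$;
2. $\Pr[a\in S]=1-p$ for every $a\in A$;
3. $H(g|_U)\ge(h_q(p)+\varepsilon)\dim U\cdot\ln q$ for every linear subspace $U\subseteq V$.

Every nonempty subset of a $(p,\varepsilon)$-configuration is again one. The next lemma is the usual union bound over types [MRR+20, GLM+22].

**Lemma 2.4.** Fix $q$, an integer $L$ and $0<\beta<\beta'<1$. With probability $1-q^{-\Omega((\beta'-\beta)n)}$ as $n\to\infty$, a random linear code $\mathcal C$ of rate $1-\beta'$ has the following property. Whenever $0<p'<1-1/q$ and $h_q(p')<\beta$, every nonempty set of at most $L$ codewords in a ball of radius $p'n$ is a $(p',\beta-h_q(p'))$-configuration.

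*Proof.* Let $i$ be a uniformly random coordinate and put $g(\mathbf c):=c_i$. At most $(n+1)^{q^d}q^{\beta dn}$ tuples $(\mathbf c^1,\dots,\mathbf c^d)$ satisfy $H(g(\mathbf c^1),\dots,g(\mathbf c^d))<\beta d\ln q$. A linearly independent tuple lies in $\mathcal C$ with probability at most $q^{-\beta'dn}$. Hence, with the stated probability, $H(g|_U)\ge\beta\dim U\cdot\ln q$ for all subspaces $U\subseteq\mathcal C$ of dimension at most $L$.

Now let $A$ be a set of at most $L$ codewords within distance $p'n$ of $\mathbf y$. Take $V:=\operatorname{span}A$ and $y:=y_i$. Put each $a$ with $g(a)=y$ into $S$ with probability $(1-p')/\Pr[g(a)=y]\le1$. ∎

**Lemma 2.5.** Every $(p,\varepsilon)$-configuration $A$ has $\dim A\le h_q(p)/\varepsilon$.

*Proof.* Let $B$ be a basis of $A$, with $|B|=r+1$ and direction space $U$. The values $g(a)-y$ for $a\in B$ determine $g|_U$. Each is nonzero with probability at most $p$, so it has entropy at most $h_q(p)\ln q$. Thus $r(h_q(p)+\varepsilon)\le(r+1)h_q(p)$. ∎

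## 3 Uniform Upper Bounds for Random Linear Codes

Let $C_0$ be a sufficiently large absolute constant. In this section and the next, unless stated otherwise, $A$ is a $(p,\varepsilon)$-configuration with $|A|\ge2$ and
$$q\varepsilon\ge C_0\ln q.\tag{3}$$
Define
$$z:=\frac{(q-1)(1-p)}p,\qquad\lambda:=\ln z>0,\qquad\delta:=\frac{\varepsilon\ln q}\lambda .$$
A direct calculation gives
$$(1-h_q(p))\ln q=(1-p)\lambda-\ln\Big(1+\frac{z-1}q\Big).\tag{4}$$

Since $\dim A\ge1$, we have $\varepsilon\le1-h_q(p)$, so (4) gives $\delta\le1-p$. Lemma 2.5 gives $h_q(p)\ge\varepsilon>3/q\ge h_q(1/q)$, so $p>1/q$ and $z\le q^2$. Also $z\ge q(1-p)$. Therefore
$$\lambda\le2\ln q,\qquad\delta\ge\frac\varepsilon2,\qquad z\ge q\delta\ge\frac{C_0\ln q}2,\qquad\dim A\le\frac1\varepsilon\le q-2,\qquad\frac{4\lambda}{\varepsilon q}\le\frac12.\tag{5}$$
In particular, $q$, $z$ and $q\delta$ exceed any prescribed absolute constant when $C_0$ is large. We use this freely.

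Call an integer $k\ge4$ *admissible* if
$$\Big(\frac{4\lambda}{\varepsilon q}\Big)^{\lfloor k/4\rfloor}\le\varepsilon\qquad\text{and}\qquad\frac{8\lambda}k\min\Big\{1,\frac{|A|}q\Big\}\le\frac z{10q}+\frac{\varepsilon\ln q}8.\tag{6}$$
Both upper bounds come from the following theorem.

**Theorem 3.1.** If $k$ is admissible, then $\displaystyle|A|=O\Big(\frac k\varepsilon\cdot\frac{\lambda}{\ln(q\delta)}\Big)$.

We first derive its consequences.

**Corollary 3.2.** There is an absolute constant $C_1$ such that every $(p,\varepsilon)$-configuration $A$ with $\varepsilon\le1$ satisfies the following.

1. If $q\ge C_1/\varepsilon^2$, then $|A|=O(1/\varepsilon)$.
2. If (3) holds, then $|A|=O(1/\varepsilon^2)$.

*Proof.* We may assume $|A|\ge2$.

(1) For $C_1\ge C_0^2$, the hypothesis implies (3), and $4\lambda/(\varepsilon q)\le8\ln q/\sqrt q\le q^{-1/4}\le\sqrt\varepsilon$. So $k=8$ is admissible for every subset of $A$ of size at most $\varepsilon q/16$. Since $q\delta\ge\sqrt q$, Theorem 3.1 shows that every such subset has size at most $C'/\varepsilon$, where $C'$ is absolute and independent of $C_1$. For large $C_1$ we have $\varepsilon q/16\ge C'/\varepsilon+1$, and hence $|A|\le C'/\varepsilon$.

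(2) By part (1), we may assume $q<C_1/\varepsilon^2$, so that $\lambda=O(\ln(2/\varepsilon))$. The integer
$$k:=\big\lceil4\log_2(1/\varepsilon)+4+k'\big\rceil,\qquad\text{where }k':=\min\Big\{\frac{64}\delta,\frac{80q\lambda}z\Big\},$$
is admissible by (5). If $q\delta\ge\sqrt z$, then $k'\lambda/\ln(q\delta)\le128/\delta$. Otherwise $k'\lambda\le80\lambda^2/(\delta\sqrt z)=O(1/\delta)$. In both cases,
$$\frac{k\lambda}{\ln(q\delta)}=O\Big(\ln^2\frac2\varepsilon+\frac1\delta\Big)=O(1/\varepsilon),$$
and Theorem 3.1 applies. ∎

*Proof of Theorems 1.2 and 1.3.* If $q\varepsilon<4C_0\ln q$, then Theorem 1.2 follows from Theorem 2.1, and the hypothesis of Theorem 1.3 fails for large $C$. So assume $q\varepsilon\ge4C_0\ln q$. Let $L$ be the claimed list size, and suppose that the conclusion of Lemma 2.4 holds with $\beta:=h_q(p)+\varepsilon/2$ and $\beta':=h_q(p)+\varepsilon$.

Let $\Lambda$ be a set of $L$ codewords with average distance at most $pn$ from some $\mathbf y$. For $a\in\Lambda$, set
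$$x_a:=\beta-h_q\big(\min\{d(a,\mathbf y)/n,\,1-1/q\}\big).$$
Since $h_q$ is concave and increasing on $[0,1-1/q]$, we have $\sum_ax_a\ge L\varepsilon/2$.

For $\varepsilon/4\le x<\beta$, let $p_x\in(0,1-1/q)$ satisfy $h_q(p_x)=\beta-x$. The set $\Lambda_x:=\{a:x_a\ge x\}$ lies in a ball of radius $p_xn$, so it is empty or a $(p_x,x)$-configuration. As $qx\ge C_0\ln q$, Corollary 3.2(2) gives $|\Lambda_x|=O(1/x^2)$. Hence
$$\frac{L\varepsilon}2\le\sum_ax_a\le\frac{L\varepsilon}4+\int_{\varepsilon/4}^\beta|\Lambda_x|\,dx\le\frac{L\varepsilon}4+O(1/\varepsilon).$$
This is impossible for $L=\lceil C/\varepsilon^2\rceil$ with $C$ large, which proves Theorem 1.2.

Now suppose $q\ge16C_1/\varepsilon^2$. Then $|\Lambda_x|=O(1/x)$ by Corollary 3.2(1), and the same inequality gives $L=O(\ln(2/\varepsilon)/\varepsilon)$. If $\Lambda$ lies in the ball of radius $pn$ around $\mathbf y$, then $\Lambda=\Lambda_{\varepsilon/2}$, so $L=O(1/\varepsilon)$. This proves Theorem 1.3. ∎

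We turn to Theorem 3.1. Let $\eta:=1000/\ln q$, and define
$$f(1):=\tfrac18,\qquad f(d):=d^{1+\eta}\quad(d\ge2).$$
For $1\le d\le q$, we have
$$(d+1)/16\le f(d)\le e^{1000}d.\tag{7}$$

**Definition 3.3.** For $P\subseteq A$ with $|P|\ge2$, let $\Delta(P):=|P|/f(\dim P)$. We call $P$ *stable* if $\Delta(F)\le\Delta(P)$ for all $F\subseteq P$ with $|F|\ge2$.

Since $f(d)/d$ is increasing and $|P|\ge\operatorname{rk}P$, a stable set satisfies
$$|F|\le\frac{\operatorname{rk}F}{\operatorname{rk}P}\,|P|\qquad\text{for all }F\subseteq P.\tag{8}$$

The next lemma is the main step. It is proved in Section 4.

**Lemma 3.4.** If $P\subseteq A$ is stable and $k$ is admissible, then
$$\mathbb E\big[\,|S\cap P|\cdot\mathbf 1[\,|S\cap P|\le k\,]\,\big]\ge\delta|P|/2 .$$

We need two more lemmas. The first limits the number of independent agreements outside a basis.

**Lemma 3.5.** Let $B\subseteq A$ be independent and let $T\subseteq A\cap\operatorname{aff}(B)$. Let $E\subseteq(S\cap T)\setminus B$ be a random set such that $(S\cap B)\cup E$ is always independent. If $m:=\mathbb E|E|>0$, then
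$$m\ln\frac{qm}{e|T|}\le2\ln q.$$

*Proof.* Write $|B|=r+1$, and let $\phi$ be the affine function $g-y$ on $\operatorname{aff}(B)$. It determines $g$ on the direction space of $B$, so $H(\phi)\ge rh_q(p)\ln q$.

The function $\phi$ vanishes on $(S\cap B)\cup E$. Given $S\cap B$ and $E$, there are therefore at most $q^{r+1-|S\cap B|-|E|}$ possibilities for $\phi$. By (1),
$$H(\phi)\le(r+1)\big(h(p)+p\ln q\big)+m\ln\frac{e|T|}m-m\ln q .$$
Now $h(p)+p\ln q\le h_q(p)\ln q+\frac1{q-1}$, and $r+1\le q-1$ by (5). Comparing the two bounds on $H(\phi)$ gives $m\ln\frac{qm}{e|T|}\le h_q(p)\ln q+1\le2\ln q$. ∎

**Lemma 3.6.** For every integer $k\ge1$, there are stable sets $P_1,\dots,P_M\subseteq A$, possibly with $M=0$, such that

1. $P_j$ is disjoint from $\operatorname{aff}(P_1\cup\dots\cup P_{j-1})$ for every $j$;
2. $|P_j|\ge2k\operatorname{rk}P_j$ for every $j$;
3. $|A|=O\big(k/\varepsilon+\sum_j|P_j|\big)$.

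*Proof.* Start with $A_0:=A$. As long as $A_{j-1}$ has a subset with $\Delta\ge32k$, let $P_j\subseteq A_{j-1}$ maximize $\Delta$, and set $A_j:=A\setminus\operatorname{aff}(P_1\cup\dots\cup P_j)$. Each $P_j$ is stable, and the numbers $\Delta_j:=\Delta(P_j)$ are nonincreasing. Item 1 holds by construction, and item 2 follows from (7). When the process stops, $|A_M|=O(k/\varepsilon)$ by (5) and (7).

It remains to count $A\setminus A_M$. Let $\rho_j:=\sum_{i\le j}\operatorname{rk}P_i$, and define $\psi(x):=\Delta_j$ for $\rho_{j-1}<x\le\rho_j$. Group the indices by the value $b=\lfloor\log_2\rho_j\rfloor$. If a group consists of $i,\dots,j$, then $A_{i-1}\setminus A_j$ is a subset of $A_{i-1}$ of rank less than $2^{b+1}$. By the maximality of $\Delta_i$ and (7), its size is $O(2^b\Delta_i)$. Since $2^b\le\rho_i$, we have $2^b\Delta_i\le2\int_{2^{b-1}}^{2^b}\psi$. Summing over the groups gives
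$$|A\setminus A_M|=O\Big(\int_0^{\rho_M}\psi\Big)=O\Big(\sum_j\Delta_j\operatorname{rk}P_j\Big)=O\Big(\sum_j|P_j|\Big).\qquad∎$$

*Proof of Theorem 3.1.* Take $P_1,\dots,P_M$ from Lemma 3.6. Since $\lambda\ge\ln(q\delta)$, it suffices to bound $\sum_j|P_j|$, and we may assume $M\ge1$.

Fix $j$. By (8), Lemma 3.6(2) and Theorem 2.2, the set $P_j$ contains $2k$ disjoint bases. A set of at most $k$ points misses at least half of them. By Lemma 3.4, one of these bases, say $B_j'$, satisfies
$$\mathbb E\big[\,|S\cap P_j|\cdot\mathbf 1[\,|S\cap P_j|\le k,\ S\cap B_j'=\emptyset\,]\,\big]\ge\delta|P_j|/4 .$$
Let $T_j$ be a uniformly random subset of $P_j$ of size $\lfloor|P_j|/k\rfloor$. It meets a given set of $s\le k$ points with probability at least $1-e^{-s|T_j|/|P_j|}\ge s|T_j|/(2|P_j|)$. We can therefore fix $T_j$ so that the event
$$\mathcal E_j:=\{S\cap T_j\ne\emptyset\text{ and }S\cap B'_j=\emptyset\}$$
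has probability at least $\delta|T_j|/8$.

Choose $B_j\subseteq B_j'$ successively, so that $B_1\cup\dots\cup B_j$ is a basis of $P_1\cup\dots\cup P_j$. Let $B:=\bigcup_jB_j$ and $T:=\bigcup_jT_j$. Let $E$ consist of one point of $S\cap T_j$ for each $j$ such that $\mathcal E_j$ occurs.

The part of $(S\cap B)\cup E$ in $P_j$ is either a subset of $B_j$ or a single point of $P_j$. In both cases it is independent over the span of the earlier pieces. Hence $(S\cap B)\cup E$ is independent, and Lemma 3.5 applies with $m\ge\delta|T|/8$. It gives
$$2\ln q\ge\frac{\delta|T|}8\ln\frac{q\delta}{8e}\ge\frac{\delta|T|}{16}\ln(q\delta).$$
Therefore
$$\sum_j|P_j|\le2k|T|\le\frac{64k\ln q}{\delta\ln(q\delta)}=\frac{64k\lambda}{\varepsilon\ln(q\delta)}.\qquad∎$$

## 4 Fibers of Stable Sets

In this section we prove Lemma 3.4. Fix a stable set $P\subseteq A$ and an admissible $k$. Write
$$N:=|P|,\qquad r:=\dim P,\qquad t(F):=\frac{r|F|}N,\qquad b_d:=\binom rd\Big(\frac zq\Big)^d .$$
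A fiber $F$ in $P$ is *large* if $|F|>k$ and $|F|\ge2N/q$. We write $\mathbb E_u$ for the expectation over a uniformly random linear functional. Sums over $F$ inside $\mathbb E_u$ range over its fibers in $P$.

**Lemma 4.1.** $\displaystyle\mathbb E_u\sum_{F\text{ large}}\big(z^{t(F)}-1\big)\le\sum_{d=1}^rb_d+\frac{r\varepsilon\ln q}8 .$

Before proving this estimate, we show that it suffices.

*Proof of Lemma 3.4.* Let $t^*(g)$ be the maximum of $t(F)$ over the large fibers of $g$, or $0$ if there are none. It depends only on the restriction of $g$ to the direction space of $P$. Lemma 4.1 gives $\mathbb E_uz^{t^*}\le(1+z/q)^r+r\varepsilon\ln q/8$. Since $1/q\le\varepsilon\ln q/8$, it follows that
$$\ln\mathbb E_uz^{t^*}\le r\ln\Big(1+\frac{z-1}q\Big)+\frac{r\varepsilon\ln q}4 .$$
Now let $g$ be the functional of the configuration. By (2), Definition 2.3(3) and (4),
$$\lambda\,\mathbb E\,t^*(g)\le r(1-h_q(p)-\varepsilon)\ln q+\ln\mathbb E_uz^{t^*}\le r\lambda\Big(1-p-\frac{3\delta}4\Big).$$
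The set $S\cap P$ lies in a single fiber of $g$, so
$$|S\cap P|\le|S\cap P|\cdot\mathbf 1[\,|S\cap P|\le k\,]+\frac{2N}q+\frac{N\,t^*(g)}r .$$
The left side has mean $(1-p)N$, and $2/q\le\delta/4$. Taking expectations proves the lemma. ∎

If $r=1$, the only possible large fiber is $P$, which is a fiber with probability $1/q$. So Lemma 4.1 holds in this case. From now on, assume $r\ge2$, and put
$$\mu_0:=1/N,\qquad\mu_d:=(d/r)^{1+\eta}\quad(1\le d\le r),\qquad\nu_0:=q^{-1/100}.$$
By stability, a subset of $P$ of dimension at most $d$ has at most $\mu_dN$ points. Moreover, a line contains at most $\mu_1N/8\le N/(8r)$ points. Since some line contains two points, $\mu_0\le\mu_1/2$.

We bound the fibers in two ways. The first uses the following lemma, proved in Appendix A.

**Lemma 4.2.** For every $j\ge3$, at most $16j^5N^j/r^2$ sequences of $j$ distinct points of $P$ are dependent.

**Lemma 4.3.** Let $\tau\ge1/\lambda$ and let $d\ge1$ be an integer. Suppose that $d=1$, or that every subset of $P$ of dimension at most $d-1$ has at most $\tau N/(2r)$ points. Then
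$$\mathbb E_u\#\{F:|F|>k,\ t(F)\ge\tau\}=O\big(d^5\lambda^2\xi^d\big),\qquad\text{where }\xi:=\frac{4r}{q\tau}.$$

*Proof.* Let $\kappa:=\lfloor k/4\rfloor$. We have $\xi\le4\lambda/(\varepsilon q)$, so (5) and (6) give $\xi\le1/2$ and $\xi^\kappa\le1/r$.

Let $F\subseteq P$ satisfy $|F|>k$ and $|F|\ge\tau N/r$. Every subset of dimension at most $d-1$ has at most $|F|/2$ points. In particular, $d\le|F|/2$. Generate a random sequence in $F$ in two phases.

- Choose distinct points uniformly, one at a time, until the sequence becomes dependent or has $d+\kappa+1$ points.
- If it has become dependent and has dimension less than $d$, append uniformly random points of $F$ outside the current affine span until the dimension is $d$.

Every step has at least $|F|/4\ge\tau N/(4r)$ options. The outcome is either an independent sequence of length $d+\kappa+1$, or a sequence of $D+2$ distinct points of dimension $D$, for some $D\ge d$.

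Give each sequence of these two kinds the weight $(4r/(\tau N))^j$, where $j$ is its length. This weight is at least the probability of the sequence, so the sequences inside $F$ have total weight at least $1$. Hence the number of fibers being counted is at most the total weight of the sequences on which the functional is constant. By Lemma 4.2, the expectation of this weight is at most
$$\frac{4r}\tau\,\xi^{d+\kappa}+\sum_{D\ge d}\frac{16(D+2)^5}{r^2}\Big(\frac{4r}\tau\Big)^2\xi^D=O\big(d^5\lambda^2\xi^d\big).\qquad∎$$

Lemma 4.3 loses a constant factor per dimension, which is too much when both $z$ and the fiber are large. For that range we use a second bound, whose first step is in the spirit of Karger's count of small cuts [Kar93].

**Lemma 4.4.** Suppose $z>q^{1/10}$. Let $\sum'$ denote the sum over the fibers $F\ne P$ with $|F|\ge2$ and $t(F)\ge\max\{1/4,\nu_0r\}$. Then
$$\mathbb E_u{\sum_F}'z^{t(F)}\le\frac1{10}\sum_{d=1}^{r-1}b_d.$$

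*Proof.* Let $a_1,a_2,\dots$ be independent uniform samples from $P$.

**Step 1: the dimension of a sample.** For $1\le d\le r-1$ and $J\ge1$, we claim that
$$\Pr[\dim\{a_1,\dots,a_J\}\le d]\le c_d\,\mu_d^{J-1},\qquad\text{where }c_d:=\prod_{i=0}^{d-1}\frac{1-\mu_i}{\mu_d-\mu_i}.\tag{9}$$
Define $\chi(i):=\prod_{l=i}^{d-1}\frac{1-\mu_l}{\mu_d-\mu_l}$ for $0\le i\le d$, and $\chi(i):=0$ for $i>d$. This function is nonincreasing, with $\chi(0)=c_d$ and $\chi(d)=1$.

If the current dimension is $i\le d$, the next sample leaves it unchanged with probability at most $\mu_i$. So the conditional mean of the next value of $\chi$ is at most $\mu_i\chi(i)+(1-\mu_i)\chi(i+1)=\mu_d\chi(i)$. Induction on $J$ proves (9).

To estimate $c_d$, use the identity
$$\frac{x^{1+\eta}-i^{1+\eta}}{x-i}=(1+\eta)\int_0^1\big((1-s)i+sx\big)^\eta ds$$
with $x=r$ and $x=d$. It shows that the factor of $c_d$ with index $i\ge1$ is at most $\frac{r-i}{d-i}(r/d)^\eta$. The factor with $i=0$ is at most $2/\mu_d$. Hence
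$$c_d\le2\binom rd(r/d)^{\eta d}.\tag{10}$$

**Step 2: expanding the exponential.** Let $\omega_{J,d}(F)$ be the probability that $a_1,\dots,a_J$ all lie in $F$ and have dimension $d$. Put
$$W_d(F):=\sum_{J\ge1}\frac{(r\lambda)^J}{J!}\,\omega_{J,d}(F).$$
A fiber $F\neq P$ has dimension at most $r-1$, so $z^{t(F)}=1+\sum_{d=0}^{r-1}W_d(F)$. For $|F|\ge2$, we have
$$W_0(F)=|F|\big(z^{t(F)/|F|}-1\big)\le2\big(z^{t(F)/2}-1\big).$$
Thus every fiber in $\sum'$ satisfies
$$\sum_{d=1}^{r-1}W_d(F)\ge\big(z^{t(F)/2}-1\big)^2\ge\tfrac12z^{t(F)},$$
because $t(F)\ge1/4$ and $z$ is large.

Set $G_d:=q^{-d}c_dz^{r\mu_d}$ for $1\le d\le r-1$, and $G_r:=0$. By (9), $\mathbb E_u\sum_F\omega_{J,d}(F)\le q^{-d}c_d\mu_d^{J-1}$. Therefore
$$\mathbb E_u{\sum_F}'W_d(F)\le G_d/\mu_d.$$
For $|F|\ge\nu_0N$, adding one more sample shows that $\nu_0\,\omega_{J,d}(F)\le\omega_{J+1,d}(F)+\omega_{J+1,d+1}(F)$. Therefore also
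$$\mathbb E_u{\sum_F}'W_d(F)\le(G_d+G_{d+1})/\nu_0.$$
Use the first bound when $\mu_d\ge\nu_0$ and the second otherwise. In the second case, $\mu_{d+1}\le4\mu_d<4\nu_0$. We obtain
$$\mathbb E_u{\sum_F}'z^{t(F)}\le10\sum_{d=1}^{r-1}\frac{G_d}{\max\{\mu_d,\nu_0\}}.\tag{11}$$

**Step 3: comparison with $b_d$.** Let $w:=\eta\ln(r/d)$, so that $0<w\le1000$ and $r\mu_d=de^{-w}$. Using (10), $1-e^{-w}\ge\frac12\min\{w,1\}$ and $\lambda\ge4000$, we get
$$G_d\le2b_d\exp\big(dw-d\lambda(1-e^{-w})\big)\le2b_d\exp\big(-\tfrac14d\lambda\min\{w,1\}\big).$$
Recall that $\lambda>\frac1{10}\ln q$.

If $w\ge1$, then $G_d/\nu_0\le2q^{-1/40+1/100}b_d$.

If $w<1$, then $G_d\le2(d/r)^{25d}b_d$. Since $1/\mu_d\le(r/d)^{2d}$ and $(r/d)^d\ge(1+1/d)^d\ge2$, this gives $G_d/\mu_d\le2^{-22}b_d$.

In both cases the $d$-th term of the sum in (11) is at most $b_d/100$. ∎

*Proof of Lemma 4.1.* The set $P$ is itself a fiber with probability $q^{-r}$, so it contributes at most $b_r$. We divide the other large fibers according to $t=t(F)$.

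**Case 1: $t<1/\lambda$.** Here $z^t-1\le2r\lambda|F|/N$. Let $n_y$ be the number of points of $P$ at which the functional equals $y$. Two distinct points lie in the same fiber with probability $1/q$, so
$$\mathbb E_u\sum_yn_y(n_y-1)\le\frac{N^2}q\qquad\text{and}\qquad\mathbb E_u\sum_y\Big(n_y-\frac Nq\Big)^2\le N.$$
A large fiber satisfies both $k|F|\le|F|(|F|-1)$ and $k|F|\le4(|F|-N/q)^2$. Hence
$$\mathbb E_u\sum_{F\text{ large}}|F|\le\frac{4N}k\min\Big\{1,\frac Nq\Big\}.$$
By (6), this case contributes at most $b_1/10+r\varepsilon\ln q/8$.

**Case 2: $1/\lambda\le t<1/4$.** Apply Lemma 4.3 with $\tau=1/\lambda$ and $d=1$. The contribution is $O(\lambda^3z^{1/4}r/q)$, which is at most $b_1/10$.

Every remaining fiber has $\tau\le t<2\tau$ for a unique $\tau\in\{\frac14,\frac12,1,2,\dots\}$ with $\tau\le r$.

**Case 3: $\tau\le\nu_0r$.** Take $d:=4\tau$, an integer between $1$ and $r-1$. If $d\ge2$, then
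$$r\mu_{d-1}\le4\tau(4\nu_0)^\eta=4^{1+\eta}e^{-10}\tau\le\tau/2.$$
So Lemma 4.3 applies, with $\xi=16r/(qd)$. Since $z^{2\tau}=z^{d/2}$ and $b_d\ge(rz/(qd))^d$, this value of $\tau$ contributes
$$O(d^5\lambda^2)\big(16z^{-1/2}\big)^db_d\le b_d/10.$$
Different values of $\tau$ give different values of $d$, so the total is at most $\frac1{10}\sum_{d=1}^{r-1}b_d$.

**Case 4: $\tau>\nu_0r$.** If $z>q^{1/10}$, Lemma 4.4 bounds the total by $\frac1{10}\sum_{d=1}^{r-1}b_d$.

Suppose instead that $z\le q^{1/10}$, and take $d:=\max\{2,\tau/2\}$. The hypothesis of Lemma 4.3 holds. Indeed, if $d=2$, a line has at most $N/(8r)\le\tau N/(2r)$ points, and if $d>2$, then $\mu_{d-1}\le d/r=\tau/(2r)$.

We have $\xi\le4q^{-0.99}$ and $z^{2\tau}\le q^{0.4d}$. Since $d\ge2$, this value of $\tau$ contributes
$$O(d^5\lambda^2)\big(4q^{-0.59}\big)^d\le q^{-1.1}.$$
There are $O(\ln q)$ values of $\tau$, so the total is at most $1/q\le b_1/10$.

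Altogether, the sum is at most $b_r+\frac4{10}\sum_{d=1}^{r-1}b_d+r\varepsilon\ln q/8$. ∎

## 5 Lower Bound for All Linear Codes

The list in the following proposition is a copy of the point set of [ADM+99].

**Proposition 5.1.** Let $q=s^2$, where $s\ge4$ is a prime power. No linear code $\mathcal C\subseteq\mathbb F_q^n$ of dimension at least $8q^3+2$ is $\big(1-\frac1{s+1},\,q\big)$ list decodable.

*Proof.* Call two coordinates equivalent if they define proportional nonzero functionals on $\mathcal C$. While some equivalence class has at least $n/(8q^3)$ coordinates, replace $\mathcal C$ by the subcode that vanishes on this class. Each step lowers the dimension by one, and there are at most $8q^3$ steps. So we may assume that $\dim\mathcal C\ge2$ and that every class has fewer than $n/(8q^3)$ coordinates.

Fix $\theta\in\mathbb F_q\setminus\mathbb F_s$, and choose $\mathbf u,\mathbf v\in\mathcal C$ independently and uniformly. For $a,b\in\mathbb F_s$, let
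$$\mathbf c^{a,b}:=\frac{\mathbf u+b\,\mathbf v}{a+\theta}\in\mathcal C .$$
These $q$ codewords are distinct if $\mathbf u$ and $\mathbf v$ are linearly independent. This fails with probability at most $(q+1)/q^2<1/2$.

Define a center $\mathbf y$ as follows. If $v_i=0$, set $y_i:=0$. Otherwise, write $u_i/v_i=\beta_i+\gamma_i\theta$ with $\beta_i,\gamma_i\in\mathbb F_s$, and set $y_i:=\gamma_iv_i$. In the second case,
$$c^{a,b}_i=y_i\iff\beta_i+b=\gamma_ia .$$

Fix $a$ and $b$. If coordinate $i$ vanishes on $\mathcal C$, then $c_i^{a,b}=y_i$ always. Otherwise $(u_i,v_i)$ is uniform on $\mathbb F_q^2$. Given $v_i\neq0$, the pair $(\beta_i,\gamma_i)$ is then uniform on $\mathbb F_s^2$, so
$$\Pr[c^{a,b}_i=y_i]\ge\Big(1-\frac1q\Big)\frac1s\ge\frac1{s+1}+\frac1{2q}.$$
These events are independent for any two inequivalent coordinates. Hence the fraction of coordinates on which $\mathbf c^{a,b}$ agrees with $\mathbf y$ has variance at most $1/(8q^3)$. By Chebyshev's inequality, it is below $1/(s+1)$ with probability at most $1/(2q)$.

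A union bound over the $q$ pairs $(a,b)$ shows that, with positive probability, the $q$ codewords are distinct and all lie within distance $(1-\frac1{s+1})n$ of $\mathbf y$. ∎

*Proof of Theorem 1.4.* Let $s$ be the power of $2$ with $1/(16\varepsilon)<s\le1/(8\varepsilon)$, so that $s\ge16$. Put $q:=s^2$ and $p:=1-\frac1{s+1}$. Using $p\ln p\ge p-1$ and $q(1-p)\ge s-1$, we get
$$1-h_q(p)\ge\frac{(1-p)\big(\ln(q(1-p))-1\big)}{\ln q}\ge\frac{\ln(s-1)-1}{2(s+1)\ln s}\ge\frac1{4s}\ge2\varepsilon .$$
A linear code of rate at least $1-h_q(p)-\varepsilon\ge\varepsilon$ has dimension at least $8q^3+2$ for large $n$. Proposition 5.1 completes the proof. ∎

## Appendix A. Proof of Lemma 4.2

The sampling step below follows an idea of Katz and Trevisan [KT00]: a point spanned by many disjoint pairs is likely to be spanned by a small random set.

Replace each point $a$ by the vector $(a,1)$, so that affine dependence becomes linear dependence. By (8), every linear subspace $X$ satisfies
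$$|P\cap X|\le\frac Nr\dim X.\tag{12}$$
For a linear subspace $W$, a *$W$-triple* is a set of three points of $P$ whose images modulo $W$ are pairwise linearly independent and span a space of dimension two.

**Lemma A.1.** If $\dim W\le j-3$, then there are at most $16j^2N^3/r^2$ $W$-triples.

*Proof.* Let $\gamma:=r/(4jN)\le1$. We show that every nonempty $Q\subseteq P$ has a point lying in at most $\gamma^{-2}=16j^2N^2/r^2$ of the $W$-triples inside $Q$. Deleting such points one at a time then proves the lemma.

If $|Q|\le1/\gamma$, any point will do. Otherwise, sample each point of $Q$ independently with probability $\gamma$, and let $Y$ be the span of $W$ and the sample. Since $j<r|Q|/(4N)$,
$$\mathbb E\dim Y\le j+\gamma|Q|\le\frac{r|Q|}{2N}.$$
By (12), $\mathbb E|Q\cap Y|\le|Q|/2$. So some $a\in Q$ satisfies $\Pr[a\notin Y]\ge1/2$. In particular, $a\notin W$.

Let $X$ range over the subspaces of dimension $\dim W+2$ that contain $W+\langle a\rangle$. The sets $Q_X:=(Q\cap X)\setminus(W+\langle a\rangle)$ are disjoint, and $|Q_X|\le jN/r=1/(4\gamma)$ by (12). Every $W$-triple in $Q$ through $a$ consists of $a$ and two points of a single $Q_X$. Let $n_X$ be the number of such triples for a given $X$.

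Consider the event that the sample meets $Q_X$ in exactly two points and that these form a $W$-triple with $a$. Its probability is at least $n_X\gamma^2(1-\gamma)^{|Q_X|}\ge\frac34n_X\gamma^2$. These events are independent for different $X$, and each implies $a\in Y$. Hence
$$\frac12\le\exp\Big(-\frac34\gamma^2\sum_Xn_X\Big),$$
which gives $\sum_Xn_X\le\gamma^{-2}$. ∎

*Proof of Lemma 4.2.* Let $a_1,\dots,a_j$ be distinct and dependent, and let $w$ be the first index with $a_w\in\operatorname{span}(a_1,\dots,a_{w-1})$. Vectors of the form $(a,1)$ are proportional only when they are equal. So the expansion of $a_w$ has nonzero coefficients at two indices $u<v<w$.

Let $W$ be the span of the $a_i$ with $i<w$ and $i\ne u,v$. Then $\dim W\le j-3$, and $\{a_u,a_v,a_w\}$ is a $W$-triple.

There are at most $j^3/6$ choices of $(u,v,w)$. There are at most $N^{j-3}$ choices of the other entries, and these determine $W$. By Lemma A.1, there are then at most $6\cdot16j^2N^3/r^2$ choices of $(a_u,a_v,a_w)$. The product is $16j^5N^j/r^2$. ∎
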